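\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calW}{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Uniform asymptotics for rank and crank moments of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mahlburg, and Rhoades found asymptotic expansions for the $2k$-th rank and crank moments of the partitions of $n$ when $k$ is fixed. We prove a Hardy--Ramanujan expansion that holds uniformly for $1\le k\le n$. Its error is $O\big((2k)!\,(6n/23\pi^2)^{k-1/4}\big)$ with an absolute implied constant, and the number $6/23\pi^2$ is best possible. We also give closed asymptotic formulas for both moments and for their difference that hold for every real order $s\ge1$, with no restriction on $s$ in terms of $n$. It follows that the two moments are asymptotically equal if and only if $s=o(n)$, and that the formulas conjectured by Bringmann and Mahlburg hold if and only if $s=o(n^{1/4})$.
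\end{abstract}

\maketitle

\section{Introduction and statement of results}

The asymptotic theory of partitions begins with the modularity of the generating function
\[
P(q):=\sum_{n\ge0}p(n)q^n=\prod_{n\ge1}\frac1{1-q^n}=\frac{q^{1/24}}{\eta(\tau)}\qquad(q=e^{2\pi i\tau}).
\]
Through the circle method of Hardy and Ramanujan, it leads to Rademacher's formula
\[
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c\ge1}\frac{A_c(n)}{c}I_{3/2}\Big(\frac{y_n}{c}\Big),\qquad y_n:=\frac\pi6\sqrt{24n-1}.
\]
Here $A_c(n):=\sum_h\omega_{h,c}e^{-2\pi inh/c}$, where $h$ runs over the reduced residues modulo $c$ and $\omega_{h,c}$ is the root of unity in the transformation law \eqref{eqn:P} below.

Two statistics refine $p(n)$ and account for Ramanujan's congruences. Dyson's {\it rank} \cite{Dy} is the largest part of a partition minus its number of parts. The {\it crank} of Andrews and Garvan \cite{AndG} is the largest part if there are no ones. Otherwise it is the number of parts exceeding the number of ones, minus the number of ones. Let $\calN_1(m,n)$ and $\calN_3(m,n)$ count the partitions of $n$ with crank $m$ and with rank $m$, respectively, with the usual modification $\calN_1(\pm1,1):=1$, $\calN_1(0,1):=-1$. For $T\in\{1,3\}$ and $m\ne0$ we have \cite{AndG,AS}
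\begin{equation}\label{eqn:gf}
\sum_{n\ge0}\calN_T(m,n)q^n=P(q)\sum_{j\ge1}(-1)^{j-1}q^{j(Tj-1)/2+j|m|}(1-q^j).
\end{equation}
For real $s\ge1$, define the {\it crank} and {\it rank moments} and their difference by
\begin{gather*}
M_{T,s}(n):=\sum_{m\in\Z}|m|^s\calN_T(m,n),\\
M_s(n):=M_{1,s}(n),\qquad N_s(n):=M_{3,s}(n),\qquad D_s(n):=M_s(n)-N_s(n).
\end{gather*}
The even moments were introduced by Atkin and Garvan \cite{AG}. The odd ones are twice the positive moments of Andrews, Chan, and Kim \cite{ACK}.

Garvan conjectured that $M_{2k}(n)\sim N_{2k}(n)$ and that $M_{2k}(n)>N_{2k}(n)$, and he later proved the inequality \cite{Gar}. Bringmann and Mahlburg \cite{BM1} conjectured more precisely that for fixed $s=2k$,
\begin{equation}\label{eqn:BM}
M_s(n)\sim\alpha_sn^{s/2}p(n),\qquad N_s(n)\sim\alpha_sn^{s/2}p(n),\qquad D_s(n)\sim\beta_sn^{(s-1)/2}p(n).
\end{equation}
Bringmann, Mahlburg, and Rhoades \cite{BMR1} proved this by finding the first two terms in the asymptotic expansion of each moment. With $\zeta^*(s):=(1-2^{1-s})\zeta(s)$, their constants are
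\[
\alpha_s:=2\Gamma(s+1)\zeta^*(s)\Big(\frac{\sqrt6}\pi\Big)^s,\qquad
\beta_s:=2\Gamma(s+1)\zeta^*(s-2)\Big(\frac{\sqrt6}\pi\Big)^{s-1}.
\]

The same authors \cite{BMR2} then obtained a Hardy--Ramanujan expansion with error $O_k(n^{2k-1})$ (up to a logarithm when $k=1$), and Waldherr \cite{Wal} extended it to higher ranks. Odd moments were treated in \cite{BM2}. For $k=1$, Ahlgren and Andersen \cite{AA} proved an exact formula. Recently Jin and Jo \cite{JJ} expressed each even rank moment as a finite linear combination of coefficients given by Rademacher series. In all of these works the order of the moment is fixed. Uniform asymptotics are known for the individual counts $\calN_T(m,n)$; see \cite{BD,DM,LZ}.

In this paper the order may depend on $n$. {\it From now on, all implied constants are absolute.} As in \cite{BMR1}, let
\[
\xi_{2b}:=2(-1)^bB_{2b}(1/2)=4(2b)!\,\zeta^*(2b)(2\pi)^{-2b}.
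\]
To describe the error term, we put
\[
\Lambda:=\frac{23\pi^2}6,\qquad\kappa:=k-\frac14,\qquad\rho=\rho(k,n):=\frac{\kappa+\sqrt{\kappa^2-\Lambda n}}n,
\]
where the square root may be imaginary, and
\[
\calE(k,n):=(2k)!\,\big|\rho^{-2\kappa}e^{n\rho-\Lambda/\rho}\big|.
\]
We will see in Lemma \ref{lem:mu} that
\begin{equation}\label{eqn:Esimple}
\calE(k,n)\le(2k)!\Big(\frac{6n}{23\pi^2}\Big)^{k-1/4},\qquad\text{with equality if }\kappa^2\le\Lambda n.
\end{equation}

\begin{theorem}\label{thm:main}
Let $T\in\{1,3\}$, and let $k,n,Q$ be integers with $1\le k\le n$ and $\frac12\sqrt{n/k}\le Q\le2\sqrt{n/k}$. Then
\begin{multline*}
M_{T,2k}(n)=\pi\sum_{c=1}^Q\frac{A_c(n)}c\sum_{\substack{a+b+d=k\\a,b,d\ge0}}\frac{(2k)!\,\xi_{2b}}{a!\,(2b)!\,(2d+1)!\,4^d}\Big(-\frac{Tc}{4\pi}\Big)^a\\
\times(24n-1)^{\frac a2+b-\frac34}I_{a+2b-\frac32}\Big(\frac{y_n}c\Big)+E_{T,k,Q}(n),
\end{multline*}
where $E_{T,k,Q}(n)\ll\calE(k,n)$.
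\end{theorem}

\begin{remark}
The summands are those found in \cite{BMR2}. For fixed $k$, the two with $c=1$ and $(a,b,d)=(0,k,0),(1,k-1,0)$ give Theorems 1.1 and 1.2 of \cite{BMR1}, and the exponent $2k-1$ in the error term of \cite{BMR2} is lowered to $k-\frac14$.
\end{remark}

The function $\calE(k,n)$ reflects the true size of the error.

\begin{theorem}\label{thm:sharp}
There are absolute constants $k_0,\delta>0$ such that the following hold for $T\in\{1,3\}$.
\begin{enumerate}
\item Let $k,X$ be integers with $k_0\le k\le\delta X$, and let $Q:=\lfloor\sqrt{X/k}\rfloor$. Then for some integer $n\in[X/2,2X]$ we have
\[
|E_{T,k,Q}(n)|\gg\calE(k,n)/n.
\]
\item If $7\sqrt n\le k\le\delta n$ and $Q$ is as in Theorem \ref{thm:main}, then
\[
E_{T,k,Q}(n)=\frac{\rho\,\calE(k,n)}{\sqrt2\,\pi(\kappa^2-\Lambda n)^{1/4}}\Big(1+O\Big(\frac kn\Big)\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
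Taking $k=\lfloor\sqrt X\rfloor$ in (1), we see that no uniform bound of the form $(2k)!\,(\lambda n)^kn^{O(1)}$ holds with $\lambda<6/(23\pi^2)$. For $k_0\le k<7\sqrt n$ a factor of $n$ remains between our upper and lower bounds, and we claim no lower bound for $k<k_0$.
\end{remark}

Our next result gives the leading terms in closed form for all real orders. Set
\[
L:=\sqrt{s^2+\frac{2\pi^2n}3},\qquad\sigma:=\frac{s+L}{2n},\qquad
V_s(n):=\frac{2\Gamma(s+1)e^{n\sigma}}{\sigma^s\sqrt{2\pi L}}\prod_{j\ge2}\frac1{1-e^{-j\sigma}}.
\]

\begin{theorem}\label{thm:real}
For all integers $n\ge2$ and all real $s\ge1$ we have
\begin{align*}
M_s(n)&=\zeta^*(s)V_s(n)\Big(1+O\Big(\frac1{s+\sqrt n}\Big)\Big),\\
N_s(n)&=\zeta^*(s)V_s(n-1)\Big(1+O\Big(\frac1{s+\sqrt n}\Big)\Big),\\
D_s(n)&=\zeta^*(s-2)(1-e^{-\sigma})V_s(n)\Big(1+O\Big(\frac1{s+\sqrt n}\Big)\Big).
\end{align*}
\end{theorem}

This determines exactly how far the two asymptotic conjectures extend.

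\begin{corollary}\label{cor:range}
Let $n\to\infty$, and let $s=s(n)\ge1$ be arbitrary.
\begin{enumerate}
\item We always have $N_s(n)\sim M_s(n-1)$. We have $M_s(n)\sim N_s(n)$ if and only if $s=o(n)$. If $s/n\to\lambda<\infty$, then $M_s(n)/N_s(n)\to e^\lambda$.
\item Each of the three relations in \eqref{eqn:BM} holds if and only if $s=o(n^{1/4})$. If $s/n^{1/4}\to\lambda<\infty$, then in each relation the left side divided by the right side tends to $\exp\big(-\sqrt6\lambda^2/(4\pi)\big)$.
\end{enumerate}
\end{corollary}

We follow \cite{BMR2} in treating the even moments as Taylor coefficients of a two-variable generating function. Once the principal part at a root of unity is removed, the leading exponent that remains is $23/24>0$. The remainder can therefore be estimated as in Hecke's bound for cusp forms, and its dependence on $k$ is read off from a single pair of poles. For the rank there is also an obstruction to modularity. We control all of its Taylor coefficients at once with the rank-crank PDE of \cite{AG}, viewed as a heat equation as in Bringmann and Zwegers \cite{BZ}. Theorem \ref{thm:real} is proved by the saddle point method.

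\section{Transformation laws for the moment generating functions}

Define
\[
F_T(w;q):=\sum_{m,n}\calN_T(m,n)e^{mw}q^n,\qquad G_{T,s}(q):=\sum_nM_{T,s}(n)q^n.
\]
The function $F_T$ is even in $w$. We have $F_T(0;q)=P(q)$ and $G_{T,2k}=(2k)![w^{2k}]F_T$, where $[w^r]$ extracts a Taylor coefficient. By \eqref{eqn:gf},
\begin{equation}\label{eqn:G}
G_{T,s}(q)=2P(q)\sum_{j\ge1}(-1)^{j-1}q^{j(Tj-1)/2}(1-q^j)\Li_{-s}(q^j),
\end{equation}
where $\Li_{-s}(q):=\sum_{m\ge1}m^sq^m$. A unimodal sum is at most its integral plus its maximum, so for any $\sigma>0$,
\begin{equation}\label{eqn:Li}
|\Li_{-s}(q^j)|\le\Gamma(s+1)(j\sigma)^{-s}(1+\sigma^{-1})\qquad(|q|=e^{-\sigma}).
\end{equation}

Let $c\ge1$ and $h$ be coprime, and let $\gamma\in{\rm SL}_2(\Z)$ have rows $(h',*)$ and $(c,-h)$. For $\re t>0$ write
\[
\tau=\frac hc+\frac{it}{2\pi},\qquad z:=ct,\qquad q=e^{2\pi ih/c-t},\qquad q_1:=e^{2\pi i\gamma\tau}=e^{2\pi ih'/c-4\pi^2/(c^2t)}.
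\]
The classical transformation law \cite[Theorem 5.1]{Ap} is
\begin{equation}\label{eqn:P}
P(q)=\Omega(t)P(q_1),\qquad\Omega(t):=\omega_{h,c}\Big(\frac z{2\pi}\Big)^{1/2}\exp\Big(\frac{\pi^2}{6c^2t}-\frac t{24}\Big).
\end{equation}
Its analogue for $F_T$ involves the even function
\[
\Phi(v):=\frac{2\sinh(zv/2)}z\,e^{-Tczv^2/2}\frac\pi{\sin\pi v}.
\]
Transformation laws of the following shape appear in \cite{BMR2,Wal}. What we need here is the uniform bound for the coefficients $U_j$.

\begin{lemma}\label{lem:trans}
For $w$ near $0$ we have
\[
F_T(w;q)=\Omega(t)\Phi\Big(\frac wz\Big)F_T\Big(\frac{2\pi iw}z;q_1\Big)+2\sinh\Big(\frac w2\Big)\sum_{j\ge0}U_j\frac{w^{2j+1}}{(2j+1)!}.
\]
Here $U_j=0$ if $T=1$, and $U_j\ll12^jj!\,(\re t)^{-j-3/4}$ if $T=3$.
\end{lemma}

\begin{proof}
Put $J:=c\tau-h=iz/(2\pi)$, and define
\[
\calF_T(w;\tau):=\frac{q^{-1/24}F_T(w;q)}{2\sinh(w/2)},\qquad
(f|_T\gamma)(w;\tau):=\frac{\eta(\gamma\tau)}{J\eta(\tau)}e^{-Tw^2/(2t)}f\Big(\frac wJ;\gamma\tau\Big).
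\]
By \eqref{eqn:P}, the first term on the right in the lemma is $2\sinh(w/2)q^{1/24}\calF_T|_T\gamma$. Both $\calF_T$ and $\calF_T|_T\gamma$ are odd in $w$ with principal part $1/(\eta(\tau)w)$. The identity therefore holds with $U_j$ defined by
\[
\calF_T-\calF_T|_T\gamma=\sum_{j\ge0}U_j\frac{w^{2j+1}}{(2j+1)!},
\]
and each $U_j$ is holomorphic for $\re t>0$.

The product formula for the crank \cite{AndG} says that $\calF_1=1/(\eta\Theta)$, where
\[
\Theta(w;\tau):=2\sinh(w/2)\prod_{n\ge1}\frac{(1-e^wq^n)(1-e^{-w}q^n)}{(1-q^n)^2}
\]
is Jacobi's odd theta function divided by its derivative at $0$. This function satisfies $\Theta(w/J;\gamma\tau)=J^{-1}e^{-w^2/(2t)}\Theta(w;\tau)$. Hence $\calF_1|_1\gamma=\calF_1$, which settles the case $T=1$.

Now let $T=3$. In our notation, the rank-crank PDE \cite[Theorem 1.1]{AG} reads
\[
\calH\calF_3=2\eta^2\calF_1^3,\qquad\calH:=\partial_w^2+6q\partial_q=\partial_w^2-6\partial_t.
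\]
The factor in front of $f$ in the definition of $f|_3\gamma$ is a constant multiple of $t^{-1/2}e^{-3w^2/(2t)}$, which is annihilated by $\calH$. The chain rule then gives $\calH(f|_3\gamma)=J^{-2}(\calH f)|_3\gamma$. By the case $T=1$, we also have $(\eta^2\calF_1^3)|_3\gamma=J^2\eta^2\calF_1^3$. Thus $\calH$ annihilates $\calF_3-\calF_3|_3\gamma$, which means that
\begin{equation}\label{eqn:Uj}
U_j=(6\partial_t)^jU_0.
\end{equation}

It remains to bound $U_0$. Let $E_2$ be the normalized Eisenstein series of weight $2$. Andrews' identity $\spt(n)=np(n)-\frac12N_2(n)$ for the smallest parts function \cite{And} gives
\[
H(\tau):=[w]\calF_3+\frac{E_2(\tau)}{8\eta(\tau)}=\frac{E_2(\tau)}{12\eta(\tau)}-\sum_{n\ge1}\spt(n)q^{n-1/24}.
\]
Since $J^{-2}E_2(\gamma\tau)=E_2(\tau)-12/t$, comparing coefficients of $w$ yields
\begin{equation}\label{eqn:U0}
U_0=H(\tau)-\frac{\eta(\gamma\tau)}{J^2\eta(\tau)}H(\gamma\tau).
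\end{equation}
We now use a theorem of Bringmann \cite{Br}, in the form given in \cite[(3.1) and (3.3)]{AA}. It states that if
\[
H^*(\tau):=\frac{\sqrt{3i}}{2\pi}\int_{-\overline\tau}^{i\infty}\frac{\eta(x)}{(\tau+x)^{3/2}}\,dx,
\]
then $\eta\cdot(H-H^*)$ transforms with weight $2$ under ${\rm SL}_2(\Z)$. So we may replace $H$ by $H^*$ in \eqref{eqn:U0}. As $(\im x)^{1/4}|\eta(x)|$ is bounded on the upper half plane, we have $H^*(\tau)\ll(\im\tau)^{-3/4}$. Therefore
\[
U_0\ll(\im\tau)^{-3/4}+|J|^{-3/2}(\im\gamma\tau)^{-3/4}\ll(\re t)^{-3/4}.
\]
The bound for $U_j$ follows from \eqref{eqn:Uj} and Cauchy's estimate on a disc of radius $\frac12\re t$.
\end{proof}

The principal part of $G_{T,2k}$ at $h/c$ is the function
\begin{equation}\label{eqn:K}
K(t):=(2k)!\,\Omega(t)z^{-2k}[v^{2k}]\Phi(v)
=(2k)!\,\Omega(t)\sum_{a+b+d=k}\frac{2\zeta^*(2b)z^{-2b}}{a!\,(2d+1)!\,4^d}\Big(-\frac T{2t}\Big)^a,
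\end{equation}
where we used $\pi v/\sin\pi v=\sum_{b\ge0}2\zeta^*(2b)v^{2b}$. It is holomorphic off the negative real axis. If $|z|\ge r>0$, then $|t|^{-1}\le c/r$. Since $0<\zeta^*(2b)<1$, we obtain
\begin{equation}\label{eqn:Kbound}
\frac{|K(t)|}{(2k)!\,|\Omega(t)|}\le2r^{-2k}\sum_{a,d\ge0}\frac{(Tcr/2)^a}{a!}\frac{(r/2)^{2d}}{(2d+1)!}\le2r^{-2k}e^{2cr}\qquad(|z|\ge r).
\end{equation}

\section{The circle method and the proof of Theorem \ref{thm:main}}

In this section, $\sigma$ is a real number and $Q$ is a positive integer such that
\begin{equation}\label{eqn:adm}
0<\sigma\le2,\qquad\tfrac18\le\sigma Q^2\le8.
\end{equation}
We divide the circle $|q|=e^{-\sigma}$ into Farey arcs of order $Q$. On the arc belonging to $h/c$ we have $\re t=\sigma$. Moreover, $\im z$ runs over an interval whose endpoints have opposite signs and absolute values in $[\pi/Q,2\pi/Q]$. Hence on this arc
\begin{equation}\label{eqn:arc}
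\sigma\le|z|\ll\sqrt\sigma,\qquad c|z|\ll1,\qquad|q_1|=e^{-4\pi^2\sigma/|z|^2}\le e^{-\delta_0},
\end{equation}
with an absolute constant $\delta_0>0$. Our estimates are expressed in terms of
\[
\mu(\sigma):=\sup_{x\ge\sigma}x^{-2\kappa}e^{-\Lambda\sigma/x^2},\qquad S:=(2k)!\,\mu(\sigma),\qquad S_0:=(2k)!\Big(\frac{C_0}\sigma\Big)^\kappa,
\]
where $C_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:rem}
On the arc belonging to $h/c$, let $R:=G_{T,2k}(q)-K(t)$. If $|q_1|>e^{-4\pi}$, then $R\ll S_0$. If $|q_1|\le e^{-4\pi}$, then
\[
R=2(2k)!\,\Omega(t)z^{-2k}q_1\left(\frac{2\sinh(z/2)}ze^{-Tcz/2}\frac{P(q_1)-1}{q_1}+O(2^{-k})\right)+O(S_0).
\]
In both cases $R\ll S+S_0$.
\end{lemma}

\begin{proof}
Let $B(v):=\Phi(v)\big(F_T(2\pi iv;q_1)-1\big)$. Lemma \ref{lem:trans} gives
\[
R=(2k)!\,\Omega(t)z^{-2k}[v^{2k}]B(v)+\sum_{j=0}^{k-1}\binom{2k}{2j+1}4^{j+1-k}U_j.
\]
Since $\sigma\le2$, the last sum is $\ll96^kk!\,\sigma^{-\kappa}\ll S_0$. Next, $\calN_T(m,\ell)$ vanishes for $|m|>\ell$, and $\sum_m|\calN_T(m,\ell)|\le3p(\ell)$. Thus
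\begin{equation}\label{eqn:F1}
|F_T(2\pi iv;q_1)-1|\le3\big(P(|q_1|e^{2\pi|v|})-1\big)\qquad\text{if }|q_1|e^{2\pi|v|}<1.
\end{equation}

Suppose that $|q_1|>e^{-4\pi}$. Then $|z|^2>\pi\sigma$ and $\Omega(t)\ll|z|^{1/2}$. By \eqref{eqn:arc} and \eqref{eqn:F1}, the function $B$ is holomorphic and $O(1)$ for $|v|\le r:=\min(\frac12,\frac{\delta_0}{4\pi})$. Its contribution to $R$ is therefore $\ll(2k)!\,r^{-2k}(\pi\sigma)^{-\kappa}\ll S_0$.

Suppose that $|q_1|\le e^{-4\pi}$. Then $B$ is meromorphic for $|v|\le\frac32$, with poles only at $v=\pm1$, and $B(v)\ll|q_1|$ on $|v|=\frac32$. Since $F_T(\pm2\pi i;q_1)=P(q_1)$, the residue of $B(v)v^{-2k-1}$ at each of $v=\pm1$ is
\[
-\frac{2\sinh(z/2)}ze^{-Tcz/2}\big(P(q_1)-1\big).
\]
The stated formula follows from the residue theorem. Finally, the bound $R\ll S+S_0$ follows from $\Omega(t)z^{-2k}q_1\ll|z|^{-2\kappa}|q_1|^{23/24}=|z|^{-2\kappa}e^{-\Lambda\sigma/|z|^2}$.
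\end{proof}

The next lemma identifies the best choice of $\sigma$.

\begin{lemma}\label{lem:mu}
For $k,n\ge1$ we have
\[
\calE(k,n)=(2k)!\min_{\sigma>0}e^{n\sigma}\mu(\sigma),
\]
and \eqref{eqn:Esimple} holds. The minimum is attained at $\sigma=\re\rho\in[\kappa/n,2\kappa/n]$. For this $\sigma$, if $k\le\delta_1n$ with $\delta_1:=1/(4eC_0)$, then $S_0\ll2^{-k}S$.
\end{lemma}

\begin{proof}
The function $x^{-2\kappa}e^{-\Lambda\sigma/x^2}$ increases until $x^2=\Lambda\sigma/\kappa$ and then decreases. Hence $\mu(\sigma)\le(\kappa/(e\Lambda\sigma))^\kappa$, with equality for $\sigma\le\Lambda/\kappa$. For $\sigma\ge\Lambda/\kappa$ we have $\mu(\sigma)=\sigma^{-2\kappa}e^{-\Lambda/\sigma}$. These formulas show that $\log\mu$ is continuously differentiable and convex.

If $\kappa^2\le\Lambda n$, then the critical point of $e^{n\sigma}\mu(\sigma)$ is $\sigma=\kappa/n=\re\rho$, and the minimum is $(n/\Lambda)^\kappa$. This agrees with the definition of $\calE$, because $|\rho|^2=\Lambda/n$ and $\Lambda/\rho=n\overline\rho$. In this case $S_0/S=(e\Lambda C_0/\kappa)^\kappa\ll2^{-k}$.

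If $\kappa^2>\Lambda n$, then the critical point is the larger root $\sigma=\rho$ of $n\sigma^2-2\kappa\sigma+\Lambda=0$, and again the minimum is as claimed. Here $\Lambda/\sigma\le\kappa$. So $S_0/S\le(eC_0\sigma)^\kappa\le2^{-\kappa}$ when $k\le\delta_1n$.

In either case, evaluating at $\sigma=\kappa/n$ gives \eqref{eqn:Esimple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge1$, and assume for now only \eqref{eqn:adm}. By Cauchy's theorem,
\[
M_{T,2k}(n)=\sum_{c\le Q}\sum_he^{-2\pi inh/c}\frac1{2\pi i}\int\big(K(t)+R\big)e^{nt}\,dt,
\]
where each integral is taken upwards over the segment that corresponds to the Farey arc. In the integral of $K$, we attach a horizontal half-line running to $-\infty$ at each endpoint of the segment. On the resulting Hankel contour,
\[
\frac1{2\pi i}\int t^{-\nu-1}\exp\Big(\frac{\pi^2}{6c^2t}+\Big(n-\frac1{24}\Big)t\Big)dt=\Big(\frac{c\sqrt{24n-1}}{2\pi}\Big)^\nu I_\nu\Big(\frac{y_n}c\Big).
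\]
Applied to \eqref{eqn:K} with $\nu=a+2b-\frac32$, this produces exactly the sum in the theorem.

Parametrize the whole circle by $q=e^{-\sigma-iu}$, and regard $R$ as a function of $u$ modulo $2\pi$. We have shown that
\begin{equation}\label{eqn:E}
e^{-n\sigma}E_{T,k,Q}(n)=\frac1{2\pi}\int_{-\pi}^\pi R(u)e^{inu}\,du+\sum_\iota\pm\frac{e^{inu_\iota}}{2\pi i}\int_0^\infty K(t_\iota-x)e^{-nx}\,dx.
\end{equation}
Here $\iota$ runs over the two endpoints of each arc, $t_\iota$ and $u_\iota$ are the corresponding values of $t$ and $u$, and $K$ is the function belonging to that arc. At $t=t_\iota-x$ we have
\[
\frac\pi Q\le|z|\ll\sqrt\sigma\Big(1+\frac x\sigma\Big),\qquad\re\frac1{c^2t}\le\frac\sigma{|z|^2}\ll1.
\]
Hence \eqref{eqn:Kbound} with $r=\pi/Q$ gives
\begin{equation}\label{eqn:tail}
K(t_\iota-x)\ll S_0\Big(1+\frac x\sigma\Big)e^{x/24}\qquad(x\ge0).
\end{equation}

Now let $k,n,Q$ be as in the theorem, and take $\sigma:=\re\rho$. Then \eqref{eqn:adm} holds and $1/\sigma\le2n$. The sum in \eqref{eqn:E} has at most $2Q^2\ll n$ terms, and each is $\ll S_0/n$ by \eqref{eqn:tail}. Lemma \ref{lem:rem} therefore gives $E_{T,k,Q}(n)\ll e^{n\sigma}(S+S_0)$. By Lemma \ref{lem:mu}, this proves the theorem for $k\le\delta_1n$.

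If $\delta_1n<k\le n$, then $\sigma\asymp1$, $Q\ll1$, and $\calE(k,n)\gg(2k)!\,\sigma^{-2k}e^{n\sigma}$. By \eqref{eqn:G}, \eqref{eqn:Li}, and Cauchy's estimate, $M_{T,2k}(n)\ll\calE(k,n)$. Each of the $O(1)$ Hankel integrals is also $\ll\calE(k,n)$. To see this, move the corners of the contour to $\sigma(1\pm i)$ and use \eqref{eqn:Kbound} with $r=\sigma$.
\end{proof}

\section{The size of the error and the proof of Theorem \ref{thm:sharp}}

The error is governed by the arc belonging to $0/1$. On this arc $z=t=\sigma+iu$ and $q_1=e^{-4\pi^2/t}$. When $|q_1|\le e^{-4\pi}$, Lemma \ref{lem:rem} becomes
\begin{equation}\label{eqn:R1}
R(u)=\sqrt{\frac2\pi}\,(2k)!\,t^{-2\kappa}e^{-\Lambda/t}g_0(t)+O(2^{-k}S+S_0),
\end{equation}
where
\[
g_0(t):=\frac{2\sinh(t/2)}te^{-Tt/2-t/24}\frac{P(q_1)-1}{q_1}=1+O(|t|+|q_1|).
\]
Throughout this section $\delta\le\delta_1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
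The idea is to average \eqref{eqn:E} over $n$ in a way that isolates the point $t=\rho$. Write $\rho:=\rho(k,X)=\sigma+iu_0$. Then \eqref{eqn:adm} holds, so \eqref{eqn:E} is valid with this $\sigma$ for every $n\ge1$. By Lemmas \ref{lem:rem} and \ref{lem:mu},
\[
S=(2k)!\,|\rho^{-2\kappa}e^{-\Lambda/\rho}|,\qquad S_0\ll2^{-k}S,\qquad R(u)\ll S.
\]
Let $\varepsilon>0$ be a small absolute constant. We take $k_0$ large and $\delta$ small in terms of $\varepsilon$, so that $X\ge k_0/\delta$ is also large. In particular, $(k,n,Q)$ satisfies the hypotheses of Theorem \ref{thm:main} for all $n\in[X/2,2X]$.

Suppose that $|u-u_0|\le X^{-4/5}$. Since $|u_0|\le\sqrt{\Lambda/X}$ and $\pi/Q\ge\pi\sqrt{k/X}$, the point $t=\sigma+iu$ lies on the arc belonging to $0/1$. We have
\[
\sqrt{\Lambda/X}\le|\rho|\le\max\big(\sqrt{\Lambda/X},2\delta\big),\qquad
\frac\sigma{|\rho|^2}\ge\min\Big(\frac\kappa\Lambda,\frac1{2\delta}\Big).
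\]
Hence $|t|\asymp|\rho|$ is small and $\re(1/t)=\sigma/|t|^2$ is large. So \eqref{eqn:R1} applies, with $g_0(t)=1+O(\varepsilon)$. The function $\psi(t):=-2\kappa\log t-\Lambda/t$ satisfies $\psi'(\rho)=-X$. Since $\kappa\le X|\rho|$, it also satisfies
\[
\psi''(t)\ll\kappa|\rho|^{-2}+|\rho|^{-3}\ll X^{3/2}.
\]
Thus $\psi(t)=\psi(\rho)-iX(u-u_0)+O(X^{-1/10})$, and
\begin{equation}\label{eqn:wave}
R(u)=R_0e^{-iX(u-u_0)}+O(\varepsilon S)\qquad(|u-u_0|\le X^{-4/5}),
\end{equation}
where $R_0$ is independent of $u$ and $|R_0|=\sqrt{2/\pi}\,S$.

Fix a smooth function $W$ supported in $[\frac12,2]$ with $W(1)=1$. Let $\|u\|$ be the distance from $u$ to $2\pi\Z$. Poisson summation and two integrations by parts show that for $x\ge0$,
\begin{equation}\label{eqn:W}
\calW_x(u):=\sum_nW\Big(\frac nX\Big)e^{-nx+inu}\ll\frac{Xe^{-Xx/4}}{(1+X\|u\|)^2}.
\end{equation}
Multiply \eqref{eqn:E} by $W(n/X)e^{-inu_0}$ and sum over $n$. The first term on the right becomes
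\[
\frac1{2\pi}\int_{-\pi}^\pi R(u_0+u)\calW_0(u)\,du=R_0+O\big(\varepsilon S+X^{-1/5}S\big).
\]
Here we used \eqref{eqn:wave}, \eqref{eqn:W}, and $\frac1{2\pi}\int_{-\pi}^\pi e^{-iXu}\calW_0(u)\,du=W(1)=1$. By \eqref{eqn:tail} and \eqref{eqn:W}, the second term becomes
\[
\ll S_0\sum_\iota\big(1+X\|u_\iota-u_0\|\big)^{-2}\ll S_0,
\]
because every Farey arc has length at least $2\pi/Q^2>1/X$.

For small $\varepsilon$ we conclude that
\[
\sum_{X/2\le n\le2X}e^{-n\sigma}|E_{T,k,Q}(n)|\gg S.
\]
So some $n$ in this range has $|E_{T,k,Q}(n)|\gg e^{n\sigma}S/X$. Finally, $e^{n\sigma}S\ge\calE(k,n)$ by Lemma \ref{lem:mu}.
\end{proof}

For the second part, and again in the next section, we need a uniform version of Laplace's method.

\begin{lemma}\label{lem:saddle}
Let $s,n>0$ and $\alpha$ be real. Suppose that $L:=\sqrt{s^2+4\alpha n}$ is real and $L\ge\max(1,s/3)$, and put $\sigma:=(s+L)/(2n)$. If $g$ is holomorphic and $|g|\le B$ on the disc $|t-\sigma|\le\sigma/2$, then
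\[
\frac1{2\pi i}\int_{\sigma-i\sigma/4}^{\sigma+i\sigma/4}g(t)t^{-s}e^{nt+\alpha/t}\,dt=\frac{\sigma^{1-s}e^{n\sigma+\alpha/\sigma}}{\sqrt{2\pi L}}\Big(g(\sigma)+O\Big(\frac BL\Big)\Big).
\]
\end{lemma}

\begin{proof}
We have $n\sigma=(L+s)/2$ and $\alpha/\sigma=(L-s)/2$. With $t=\sigma(1+ix)$, this gives $t^{-s}e^{nt+\alpha/t}=\sigma^{-s}e^{n\sigma+\alpha/\sigma}e^{\phi(x)}$, where
\[
\phi(x):=\frac{L+s}2ix-\frac{L-s}2\frac{ix}{1+ix}-s\log(1+ix)=-\frac{Lx^2}2+i\theta x^3+O(Lx^4)
\]
and $\theta\ll L$. Since $\log(1+x^2)\ge x^2/(1+x^2)$, we also have
\begin{equation}\label{eqn:rephi}
\re\phi(x)=-\frac{L-s}2\frac{x^2}{1+x^2}-\frac s2\log(1+x^2)\le-\frac{Lx^2}{2(1+x^2)}
\end{equation}
for all real $x$. Hence for $|x|\le\frac14$,
\begin{align*}
e^{\phi(x)}&=e^{-Lx^2/2}(1+i\theta x^3)+O\big((Lx^4+L^2x^6)e^{-Lx^2/3}\big),\\
g(t)&=g(\sigma)+i\sigma g'(\sigma)x+O(Bx^2),
\end{align*}
with $\sigma g'(\sigma)\ll B$. Multiply these and integrate. The odd terms vanish, and the result is $g(\sigma)\sqrt{2\pi/L}+O(BL^{-3/2})$.
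\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
We use Lemma \ref{lem:saddle} with $s=2\kappa$ and $\alpha=-\Lambda$. Since $\kappa^2\ge45n$ and $\Lambda<38$, we have $L=2\sqrt{\kappa^2-\Lambda n}\ge s/3$. Moreover $\sigma=\rho\asymp k/n$.

In \eqref{eqn:E}, the sum over $\iota$ is $\ll S_0\ll2^{-k}S$. Outside the segment $|u|\le\sigma/4$ of the arc belonging to $0/1$, we have $|z|^2=\sigma^2(1+x^2)$ for some $x\ge\frac14$. There
\[
|z|^{-2\kappa}e^{-\Lambda\sigma/|z|^2}=\mu(\sigma)e^{\re\phi(x)}\le\mu(\sigma)e^{-L/34}
\]
by \eqref{eqn:rephi}, so Lemma \ref{lem:rem} gives $R\ll(e^{-L/34}+2^{-k})S$. On the segment itself we insert \eqref{eqn:R1} and apply Lemma \ref{lem:saddle} to $g_0$. This gives
\[
E_{T,k,Q}(n)=\frac{\rho\,\calE(k,n)}{\pi\sqrt L}\Big(1+O\Big(\sigma+\frac1L\Big)\Big)+O\big((e^{-L/34}+2^{-k})\calE(k,n)\big).
\]
Since $L\asymp k$ and $n\le k^2$, all of the errors have the required size.
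\end{proof}

\section{Moments of real order and the proof of Theorem \ref{thm:real}}

Here we work directly with \eqref{eqn:G} and the Lipschitz summation formula
\begin{equation}\label{eqn:Lip}
\Li_{-s}(e^{-t})=\Gamma(s+1)\sum_{\ell\in\Z}(t+2\pi i\ell)^{-s-1}\qquad(\re t>0).
\end{equation}
Note that $\zeta^*(x)\asymp1$ for $x\ge-1$, since $\zeta^*$ is positive and continuous there and tends to $1$. The following expansion is a uniform counterpart of those used for fixed integer orders in \cite{BM2}.

\begin{lemma}\label{lem:near1}
For $s\ge1$, $0<|t|\le1$, and $|\arg t|\le\pi/6$, we have
\[
G_{T,s}(e^{-t})=2\Gamma(s+1)t^{-s}P(e^{-t})\Big(\zeta^*(s)-\frac T2\zeta^*(s-2)t+O(|t|^2)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:G} and \eqref{eqn:Lip}, the last factor must be shown to equal $\sum_{j\ge1}(-1)^{j-1}f(j)$, where
\[
f(x):=2\sinh(xt/2)e^{-Tx^2t/2}\,t^s\sum_{\ell\in\Z}(xt+2\pi i\ell)^{-s-1}.
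\]
Consider the region $|x|\ge1$, $|\arg x|\le\pi/8$. There $|\arg(x^2t)|\le5\pi/12$ and $|\arg(xt)|\le\pi/3$, so $|xt+2\pi i\ell|\ge\pi|\ell|$. Thus $f$ is holomorphic and decays rapidly in this region, and the terms with $\ell\ne0$ contribute $O(|x||t|^2e^{|x|/2})$. Expanding the term $\ell=0$ and using $|x^{-s}|\le1$, we find that
\begin{equation}\label{eqn:f}
f(x)=x^{-s}-\frac{Tt}2x^{2-s}+O\big(|t|^2|x|^4e^{|x|/2}\big).
\end{equation}

Let $\mathcal C$ consist of the two rays $\frac32+re^{\pm\pi i/8}$, $r\ge0$, oriented upwards. The residue theorem gives Lindel\"of's integral
\[
\sum_{j\ge1}(-1)^{j-1}f(j)=f(1)+\frac1{2i}\int_{\mathcal C}\frac{f(x)}{\sin\pi x}\,dx.
\]
On $\mathcal C$ we have $|\sin\pi x|\gg e^{|x|}$, because $\pi\sin(\pi/8)>1$. If $f(x)$ is replaced by $x^{-\nu}$, the right side equals $\zeta^*(\nu)$ for $\nu>1$, and hence for all $\nu$ by analytic continuation. Inserting \eqref{eqn:f} completes the proof.
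\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $L$ and $\sigma$ be as in the introduction. They are the quantities in Lemma \ref{lem:saddle} for $\alpha=\pi^2/6$, and $L\asymp s+\sqrt n$. For $n\ge1$ we estimate $M_s(n)$, $N_s(n+1)$, and $D_s(n)$. These are the coefficients of $q^n$ in $G_{1,s}$, $q^{-1}G_{3,s}$, and $G_{1,s}-G_{3,s}$. By \eqref{eqn:G}, each of the three series has the form
\begin{equation}\label{eqn:three}
2P(q)\sum_{j\ge1}(-1)^{j-1}a_j(q)(1-q^j)\Li_{-s}(q^j),\qquad|a_j(q)|\le2|q|^{j-1},
\end{equation}
with $a_1(q)=1$, $1$, and $1-q$, respectively.

For bounded $L$ the theorem holds by compactness, so assume that $L$ is large. We integrate over $q=e^{-t}$ with $\re t=\sigma$, and we put
\[
Y:=\Gamma(s+1)\sigma^{-s}e^{n\sigma}P(e^{-\sigma}).
\]
Since $1/\sigma\le\sqrt{6n}/\pi\ll L$, each of the claimed main terms is $\gg L^{-5/2}Y$. Therefore any contribution of size $L^{O(1)}e^{-c_1L}Y$, with $c_1>0$ absolute, is negligible.

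We also note that on the disc $|t-\sigma|\le\sigma/2$,
\begin{equation}\label{eqn:disc}
1-e^{-t}\ll1-e^{-\sigma},\qquad P(e^{-t})e^{-\pi^2/(6t)}\ll P(e^{-\sigma})e^{-\pi^2/(6\sigma)}.
\end{equation}
Indeed, for $\sigma\ge1$ the left sides are $O(1)$ and the right sides are $\asymp1$. For $\sigma\le1$ the first bound is clear, and the second follows from \eqref{eqn:P}.

\smallskip
{\it Case 1: $s\ge\sqrt n$.} Here $s\asymp L$. By \eqref{eqn:Li}, the terms of \eqref{eqn:three} with $j\ge2$ contribute $O(L2^{-s}Y)$. By \eqref{eqn:Lip}, the contribution of $j=1$ unfolds to
\[
\frac{2\Gamma(s+1)}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}a_1(e^{-t})(1-e^{-t})P(e^{-t})t^{-s-1}e^{nt}\,dt.
\]
The part with $|\im t|>\sigma/4$ is
\[
\ll Y\int_{1/4}^\infty(1+x^2)^{-(s+1)/2}\,dx\ll(16/17)^{s/2}Y.
\]
To the remaining part we apply Lemma \ref{lem:saddle} with
\[
g(t):=a_1(e^{-t})\frac{1-e^{-t}}tP(e^{-t})e^{-\pi^2/(6t)}.
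\]
By \eqref{eqn:disc} we may take $B\ll g(\sigma)$, and we obtain $a_1(e^{-\sigma})V_s(n)(1+O(1/L))$. This proves all three claims, because $\zeta^*(s)$ and $\zeta^*(s-2)$ are $1+O(2^{-s})$.

\smallskip
{\it Case 2: $s<\sqrt n$.} Here $\sigma\asymp1/L$. From $\log P(q)=\sum_{j\ge1}q^j/(j(1-q^j))$ we get the standard bound
\[
\log|P(q)|\le\log P(|q|)-|q|\Big(\frac1{1-|q|}-\frac1{|1-q|}\Big).
\]
For $\sigma/4\le|\im t|\le\pi$, the subtracted term is $\gg1/\sigma$. By \eqref{eqn:Li}, the sum over $j$ in \eqref{eqn:three} is $\ll\Gamma(s+1)\sigma^{-s-2}$. So this range is negligible.

The disc $|t-\sigma|\le\sigma/2$ lies in the region of Lemma \ref{lem:near1}. On it, the first two series equal $2\Gamma(s+1)t^{-s}P(e^{-t})$ times a holomorphic function of the form $\zeta^*(s)+O(\sigma)$. For the third series this function is $\zeta^*(s-2)t+O(\sigma^2)$. By Lemma \ref{lem:saddle} and \eqref{eqn:disc}, the range $|\im t|\le\sigma/4$ contributes
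\[
\frac{2\sigma Y}{\sqrt{2\pi L}}\Big(\zeta^*(s)+O\Big(\frac1L\Big)\Big)\qquad\text{and}\qquad
\frac{2\sigma^2Y}{\sqrt{2\pi L}}\Big(\zeta^*(s-2)+O\Big(\frac1L\Big)\Big),
\]
respectively. The theorem follows, since $V_s(n)=2(1-e^{-\sigma})Y/\sqrt{2\pi L}$ and $1-e^{-\sigma}=\sigma(1+O(1/L))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Theorem \ref{thm:real} gives $N_s(n)\sim M_s(n-1)$ and
\[
1-\frac{N_s(n)}{M_s(n)}\sim\frac{\zeta^*(s-2)}{\zeta^*(s)}(1-e^{-\sigma}).
\]
Since $\sigma=s/n+O(n^{-1/2})$, part (1) follows.

For part (2), put $y:=\pi\sqrt{2n/3}$ and $\theta:=\arsinh(s/y)$. Then $L=y\cosh\theta$ and $\sigma=\pi e^\theta/\sqrt{6n}$. By \eqref{eqn:P}, the function
\[
\chi(\sigma):=\sqrt{2\pi}\,\sigma^{-3/2}(1-e^{-\sigma})P(e^{-\sigma})e^{-\pi^2/(6\sigma)}
\]
tends to $1$ as $\sigma\to0$, and it is bounded on $(0,\infty)$. Theorem \ref{thm:real} and $p(n)\sim e^y/(4\sqrt3n)$ give
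\[
\frac{M_s(n)}{\alpha_sn^{s/2}p(n)}\sim\frac{\chi(\sigma)e^{3\theta/2-Z}}{\sqrt{\cosh\theta}},\qquad
\frac{D_s(n)}{\beta_sn^{(s-1)/2}p(n)}\sim\frac{1-e^{-\sigma}}\sigma\cdot\frac{\chi(\sigma)e^{5\theta/2-Z}}{\sqrt{\cosh\theta}},
\]
where
\[
Z:=s\theta-L+y=\int_0^s\arsinh(x/y)\,dx\ge\frac{s\theta}2.
\]

If $s/n^{1/4}\to\lambda<\infty$, then $\theta\to0$, $\sigma\to0$, and $Z\to\sqrt6\lambda^2/(4\pi)$. Moreover $N_s(n)\sim M_s(n)$ by part (1), so all three quotients have the stated limit.

If $s/n^{1/4}\to\infty$, then $s\to\infty$ and $s\theta\to\infty$. The two quotients above are then $\ll e^{(5-s)\theta/2}$, which tends to $0$. So does the quotient for the rank, because $N_s(n)\le M_s(n)$ for large $n$ by Theorem \ref{thm:real}. Passing to subsequences completes the proof.
\end{proof}

\end{document}
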